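\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\sg}{\operatorname{sign}}
\newcommand{\dis}{{\mathcal D}'}
\newcommand{\z}{{\bf z}}
\newcommand{\DM}{\mathcal{DM}^\infty}
\newcommand{\HH}{\mathcal H^{N-1}}
\newcommand{\nb}[1]{\|#1\|_{BV}}
\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\hfill\rule{2mm}{2mm}\medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[A direct proof for the singular 1--Laplacian equation]{A direct existence proof for the 1--Laplacian\\ with a singular lower order term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
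We give a short proof of the existence theorem of De Cicco, Giachetti and Segura de Le\'on for the Dirichlet problem $-\Delta_1u=f(x)/u^\gamma$ in a bounded Lipschitz open set $\Omega$, with $f\in L^N(\Omega)$ nonnegative. The solution minimizes a convex functional, and its vector field is supplied by the Hahn--Banach Theorem. Neither approximating problems nor an extension of the Anzellotti theory are needed. The argument covers every $\gamma>0$ and has a stronger conclusion: even if $f$ vanishes on a set of positive measure, the singular term is summable in $\Omega$, and the equation and the boundary condition hold in their usual form.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the existence of a nonnegative solution to
\begin{equation}\label{prob}
\left\{\begin{array}{ll}
\displaystyle -\Div\Big(\frac{Du}{|Du|}\Big)=\frac{f(x)}{u^\gamma}&\hbox{in }\Omega\,,\\[3mm]
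u=0 &\hbox{on }\partial\Omega\,.
\end{array}\right.
\end{equation}
Here the open set $\Omega\subset\R^N$ is bounded and Lipschitz, $\gamma>0$, and the datum $f\in L^N(\Omega)$ is nonnegative. As in Andreu, Ballester, Caselles and Maz\'on \cite{ABCM}, one looks for $u$ in $BV(\Omega)$ and replaces the quotient $\frac{Du}{|Du|}$ with a vector field $\z$ satisfying $\|\z\|_\infty\le1$ and $(\z,Du)=|Du|$, the pairing being that of Anzellotti \cite{An}.

Singular sources of this kind have a long history for the Laplacian and the $p$--Laplacian; let us only mention Crandall, Rabinowitz and Tartar \cite{CRT}, Boccardo and Orsina \cite{BO} and De Cave \cite{DCA}. Variational treatments of the case $p=2$ are due, among others, to Lair and Shaker \cite{LS}, Sun, Wu and Long \cite{SWL}, and Canino and Degiovanni \cite{CD}.

Problem \eqref{prob} was solved for $0<\gamma\le1$ by De Cicco, Giachetti and Segura de Le\'on in \cite[Theorem 4.5]{DGS}. They start from the singular $p$--Laplacian problems and let $p\to1$. The limit field is at first only known to satisfy $-\Div\z\ge f/u^\gamma$, its divergence being a locally finite measure. They therefore extend the Anzellotti theory to such fields, and finally reach the equation in the form
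\begin{equation}\label{chi}
-(\Div\z)\chi^*_{\{u>0\}}=\frac f{u^\gamma}\,.
\end{equation}

Their theorem has been generalized by De Cicco, Giachetti, Oliva and Petitta \cite{DGOP} (general nonlinearities), Latorre, Oliva, Petitta and Segura de Le\'on \cite{LOPS} ($L^1$--data), Mart\'\i nez Aparicio, Oliva and Petitta \cite{MOP} (solutions in $BV(\Omega)$ for every $\gamma>0$), and Ortiz Chata and Petitta \cite{OP} (Hardy potentials). In these papers existence again rests on the limit $p\to1$. When $f\equiv1$ and $\Omega$ is convex, the solution is also known to be a power of the modulus of the variational mean curvature of $\Omega$; see Gallo, Petitta and Squassina \cite{GPS} and the references there.

Our purpose is to prove the whole of \cite[Theorem 4.5]{DGS} in a simpler way, by finding $u$ first and choosing $\z$ afterwards. We take as $u$ a minimizer of the energy of \eqref{prob}. Comparing it with $u+tv$ and with $u-th(u)$, where $v\ge0$ and $h$ is nondecreasing, gives
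\begin{equation}\label{two}
\int_\Omega\frac f{u^\gamma}\,v\,dx\le\nb{v}\qquad\hbox{and}\qquad
\nb{h(u)}\le\int_\Omega\frac f{u^\gamma}\,h(u)\,dx\,,
\end{equation}
where $\nb{\cdot}$ is the total variation of the extension by zero. The first inequality shows that $f/u^\gamma\in L^1(\Omega)$ and, by the Hahn--Banach Theorem, that
\begin{equation}\label{full}
-\Div\z=\frac f{u^\gamma}\qquad\hbox{in }\dis(\Omega)
\end{equation}
for some field with $\|\z\|_\infty\le1$. The second one, inserted in Green's formula, yields all the remaining conditions at once. Equation \eqref{full} is stronger than \eqref{chi}. It was known for $f>0$, whereas for $f\ge0$ the results of \cite{DGS,DGOP,MOP,OP} are stated with the factor $\chi^*_{\{u>0\}}$.

The ingredients are classical. One--sided variations are a familiar way of handling a singular term when $p=2$ (see \cite{LS,SWL,CD}). Obtaining $\z$ by duality is standard for the total variation (see \cite{ACM}, Kawohl and Schuricht \cite{KS} and, for the role of $W^{-1,\infty}(\Omega)$, Mercaldo, Segura de Le\'on and Trombetti \cite{MST}). The truncation level and the approximation of $\chi_{\{u>0\}}$ used below are those of \cite{DGS}. What we add is the observation that the theorem reduces to \eqref{two}, and that \eqref{two} can be read off from minimality.

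The paper is arranged as follows. Section 2 collects what we need on $BV(\Omega)$ and on Green's formula. The existence theorem is stated and proved in Section 3. The last two sections, which play no part in that proof, compare our solution with those of \cite{DGS}: Section 4 for strictly positive data and Section 5 in dimension one.

\section{Preliminaries}

We take $N\ge2$, except in Section 5. We write $\HH$ for the $(N-1)$--dimensional Hausdorff measure, $\nu$ for the outer unit normal to $\partial\Omega$, and $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. For $k>0$ and $s\ge0$ we set
\[
T_k(s)=\min\{s,k\}\,,\qquad G_k(s)=s-T_k(s)\,.
\]
The class of all nondecreasing Lipschitz functions $h:[0,+\infty[\to[0,+\infty[$ with $h(0)=0$ is denoted by $\mathcal L$.

\subsection{The energy space}
On $BV(\Omega)$ we use the norm
\[
\nb v=\int_\Omega|Dv|+\int_{\partial\Omega}|v|\,d\HH\,,
\]
which is the total variation in $\R^N$ of $v$ extended by zero. The following facts can be found in \cite[Chapter 3]{AFP}. The total variation, and hence $\nb\cdot$, is lower semicontinuous under $L^1$--convergence, its value being $+\infty$ outside $BV$. A bounded sequence in $BV(\Omega)$ has a subsequence converging in $L^1(\Omega)$ and a.e. Finally, the Sobolev inequality
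\[
\|v\|_{\frac N{N-1}}\le S\,\nb v\,,\qquad v\in BV(\Omega)\,,
\]
holds with a constant $S=S(N)$.

The next identity is a well--known consequence of the coarea formula. We include a direct proof.

\begin{Proposition}\label{split}
Let $v\in BV(\Omega)$ be nonnegative and let $h\in\mathcal L$ have Lipschitz constant at most $1$. Then $h(v)\in BV(\Omega)$ and
\[
\nb{h(v)}+\nb{v-h(v)}=\nb v\,.
\]
\end{Proposition}

\begin{pf}
Extend $v$ by zero, so that $h(v)$ also vanishes outside $\Omega$, and let $v_\epsilon\ge0$ be the mollifications of $v$. Since $0\le h'\le1$, the chain rule gives
\[
\int_{\R^N}|\nabla h(v_\epsilon)|\,dx+\int_{\R^N}|\nabla(v_\epsilon-h(v_\epsilon))|\,dx=\int_{\R^N}|\nabla v_\epsilon|\,dx\le\nb v\,.
\]
As $v_\epsilon\to v$ and $h(v_\epsilon)\to h(v)$ in $L^1(\R^N)$, lower semicontinuity proves the inequality ``$\le$''. The opposite one is the triangle inequality.
\end{pf}

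\subsection{The Green formula}
Let $\DM(\Omega)$ (respectively, $\DM_{\rm loc}(\Omega)$) be the space of those $\z\in L^\infty(\Omega;\R^N)$ whose divergence is a finite (respectively, locally finite) Radon measure. For such a field and for $v\in BV_{\rm loc}(\Omega)\cap L^\infty(\Omega)$, the pairing is the distribution
\begin{equation}\label{pair}
(\z,Dv)=\Div(v\z)-v^*\Div\z\,,
\end{equation}
where $v^*$ is the precise representative of $v$. This generality is needed only to state Definition \ref{def}. In our proofs $\Div\z$ is a function, so $v^*$ may be replaced by $v$.

We use two results of Anzellotti \cite[Section 1]{An}. First, each $\z\in\DM(\Omega)$ has a normal trace $[\z,\nu]\in L^\infty(\partial\Omega)$, with $|[\z,\nu]|\le\|\z\|_\infty$, determined by
\begin{equation}\label{trace}
\int_{\partial\Omega}\varphi\,[\z,\nu]\,d\HH=\int_\Omega\Div(\varphi\z)\,,\qquad\varphi\in C^\infty(\R^N)\,.
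\end{equation}
Second, if $\Div\z\in L^1(\Omega)$ and $v\in BV(\Omega)\cap L^\infty(\Omega)$, then $(\z,Dv)$ is a measure satisfying $|(\z,Dv)|\le\|\z\|_\infty|Dv|$ and
\begin{equation}\label{green}
\int_\Omega v\Div\z\,dx+\int_\Omega(\z,Dv)=\int_{\partial\Omega}v\,[\z,\nu]\,d\HH\,.
\end{equation}

In the latter situation \eqref{pair} shows that $v\z\in\DM(\Omega)$, and we have (see also \cite[Lemma 5.6]{C})
\begin{equation}\label{prod}
[v\z,\nu]=v\,[\z,\nu]\,.
\end{equation}
Indeed, by \eqref{trace} for $v\z$ and \eqref{green} for $\varphi v$, the integral of either side against $\varphi\in C^\infty(\R^N)$ equals $\int_\Omega\Div(\varphi v\z)$.

\section{Main result}

We first recall the concept of solution of \cite[Definition 4.1]{DGS}. As in that paper, $f/u^\gamma$ is $0$ wherever $f=0$, and it is $+\infty$ where $f>0$ and $u=0$. Any other product containing the factor $f$ is likewise $0$ on $\{f=0\}$.

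\begin{Definition}\label{def}
A nonnegative $u\in BV(\Omega)\cap L^\infty(\Omega)$ is a \textbf{weak solution} of \eqref{prob} if, for some $\z\in\DM_{\rm loc}(\Omega)$ with $\|\z\|_\infty\le1$,
\begin{enumerate}[$(a)$]
\item $f/u^\gamma\in L^1_{\rm loc}(\Omega)$,
\item $\chi_{\{u>0\}}\in BV_{\rm loc}(\Omega)$,
\item $-(\Div\z)\chi^*_{\{u>0\}}=f/u^\gamma$ in $\dis(\Omega)$,
\item $(\z,Du)=|Du|$ and $(\z,D\chi_{\{u>0\}})=|D\chi_{\{u>0\}}|$ as measures in $\Omega$,
\item $u+[u\z,\nu]=0$ $\HH$--a.e. on $\partial\Omega$.
\end{enumerate}
\end{Definition}

For $0<\gamma\le1$, the first part of the following statement is \cite[Theorem 4.5]{DGS}.

\begin{Theorem}\label{main}
Let $\gamma>0$ and let $f\in L^N(\Omega)$ be nonnegative. Then \eqref{prob} has a weak solution $u$, with a field $\z$, such that every $h\in\mathcal L$ satisfies
\begin{equation}\label{var}
\int_\Omega\varphi\,|Dh(u)|+\int_\Omega h(u)\,\z\cdot\nabla\varphi\,dx=\int_\Omega\frac f{u^\gamma}h(u)\varphi\,dx\,,\qquad\varphi\in C_0^\infty(\Omega)\,,
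\end{equation}
and
\begin{equation}\label{bc}
h(u)+[h(u)\z,\nu]=0\qquad\HH\hbox{--a.e. on }\partial\Omega\,.
\end{equation}

In addition, $f/u^\gamma\in L^1(\Omega)$, $\chi_{\{u>0\}}\in BV(\Omega)$, equation \eqref{full} holds, and $[\z,\nu]\in\sg(-u)$ $\HH$--a.e. on $\partial\Omega$.
\end{Theorem}

\begin{pf}
We proceed in five steps.

\medskip
{\sl Step 1. A bounded minimizer.}

Fix $k>0$ with $k^\gamma\ge S\|f\|_N$. For $s\ge0$ and for nonnegative $v\in BV(\Omega)$, set
\[
F(s)=\int_s^k\frac{d\sigma}{\sigma^\gamma}\,,\qquad J(v)=\nb v+\int_\Omega fF(v)\,dx\,.
\]
The function $F$ is continuous with values in $]-\infty,+\infty]$, it is nonnegative on $[0,k]$, and
\[
F(s)\ge F(T_k(s))-k^{-\gamma}G_k(s)\,.
\]
By the H\"older and Sobolev inequalities, $k^{-\gamma}\int_\Omega fG_k(v)\,dx\le\nb{G_k(v)}$. Hence $J(v)$ is well defined, possibly $+\infty$, and Proposition \ref{split} with $h=T_k$ gives
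\[
J(v)\ge\nb v-\nb{G_k(v)}+\int_\Omega fF(T_k(v))\,dx=J(T_k(v))\ge\nb{T_k(v)}\,.
\]
Moreover, $J$ is finite at the constant function $k$. So there is a minimizing sequence which takes values in $[0,k]$ and is bounded in $BV(\Omega)$. A subsequence converges in $L^1(\Omega)$ and a.e. to some $u\in BV(\Omega)$ with $0\le u\le k$. By lower semicontinuity and Fatou's Lemma, $u$ minimizes $J$ among all nonnegative functions of $BV(\Omega)$.

Since $fF(u)\in L^1(\Omega)$, the inequality $J(u)\le J(w)$ can be written as
\begin{equation}\label{min}
\int_\Omega f\Big(\int_{u}^{w}\frac{d\sigma}{\sigma^\gamma}\Big)dx\le\nb w-\nb u\,,\qquad 0\le w\in BV(\Omega)\,.
\end{equation}

\medskip
{\sl Step 2. Upward variations.}

Let $v\in BV(\Omega)$ be nonnegative and take $w=u+tv$, $t>0$, in \eqref{min}. Since $\sigma^{-\gamma}$ decreases and $\nb w-\nb u\le t\nb v$, we get
\[
\int_{\{v>0\}}\frac{f\,v}{(u+tv)^\gamma}\,dx\le\nb v\,.
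\]
Letting $t\downarrow0$, monotone convergence yields
\begin{equation}\label{up}
\int_\Omega\frac f{u^\gamma}\,v\,dx\le\nb v\,.
\end{equation}
The choice $v\equiv1$ shows that $f/u^\gamma\in L^1(\Omega)$. In particular $f=0$ a.e. on $\{u=0\}$, and so
\begin{equation}\label{null}
\frac f{u^\gamma}=\frac f{u^\gamma}\,\chi_{\{u>0\}}\qquad\hbox{a.e. in }\Omega\,.
\end{equation}

\medskip
{\sl Step 3. Downward variations.}

Let $h\in\mathcal L$, let $L>0$ be a Lipschitz constant for $h$, and let $0<t<1/L$. The function $w=u-th(u)$ satisfies $(1-tL)u\le w\le u$. By Proposition \ref{split} applied to $th$, we have $h(u)\in BV(\Omega)$ and $\nb u-\nb w=t\nb{h(u)}$. Thus \eqref{min} gives
\[
t\,\nb{h(u)}\le\int_\Omega f\Big(\int_w^u\frac{d\sigma}{\sigma^\gamma}\Big)dx\le\frac t{(1-tL)^\gamma}\int_\Omega\frac f{u^\gamma}\,h(u)\,dx\,.
\]
Dividing by $t$ and letting $t\downarrow0$, we find that $v=h(u)$ satisfies
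\begin{equation}\label{down}
\nb v\le\int_\Omega\frac f{u^\gamma}\,v\,dx\,.
\end{equation}
This applies to the functions $\min\{nu,1\}$, which increase to $\chi_{\{u>0\}}$. Since $f/u^\gamma\in L^1(\Omega)$, lower semicontinuity shows that $v=\chi_{\{u>0\}}$ belongs to $BV(\Omega)$ and satisfies \eqref{down} as well.

\medskip
{\sl Step 4. Choice of the field $\z$.}

For $\varphi\in C_0^\infty(\Omega)$, inequality \eqref{up} with $v=|\varphi|$ gives
\[
\Big|\int_\Omega\frac f{u^\gamma}\,\varphi\,dx\Big|\le\int_\Omega|\nabla\varphi|\,dx\,.
\]
Therefore $\nabla\varphi\mapsto\int_\Omega\frac f{u^\gamma}\varphi\,dx$ is a well--defined linear form, of norm at most $1$, on a subspace of $L^1(\Omega;\R^N)$. By the Hahn--Banach Theorem it extends to the whole space with the same norm. Hence there is $\z\in L^\infty(\Omega;\R^N)$, with $\|\z\|_\infty\le1$, such that
\[
\int_\Omega\z\cdot\nabla\varphi\,dx=\int_\Omega\frac f{u^\gamma}\,\varphi\,dx\,,\qquad\varphi\in C_0^\infty(\Omega)\,.
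\]
This is \eqref{full}. In particular, $\Div\z\in L^1(\Omega)$.

\medskip
{\sl Step 5. Conclusion.}

Conditions $(a)$ and $(b)$ were obtained, globally in $\Omega$, in Steps 2 and 3. Since $\Div\z$ is a function, $(c)$ follows from \eqref{full} and \eqref{null}.

Now let $v$ be either $h(u)$, with $h\in\mathcal L$, or $\chi_{\{u>0\}}$. By \eqref{green}, \eqref{full} and \eqref{down},
\[
\int_\Omega\big(|Dv|-(\z,Dv)\big)+\int_{\partial\Omega}v\,\big(1+[\z,\nu]\big)\,d\HH=\nb v-\int_\Omega\frac f{u^\gamma}\,v\,dx\le0\,.
\]
As $\|\z\|_\infty\le1$, the measure $|Dv|-(\z,Dv)$ and the function $v(1+[\z,\nu])$ are nonnegative. Hence both vanish:
\begin{equation}\label{last}
(\z,Dv)=|Dv|\quad\hbox{in }\Omega\,,\qquad v\,\big(1+[\z,\nu]\big)=0\quad\HH\hbox{--a.e. on }\partial\Omega\,.
\end{equation}
For $v=u$ and $v=\chi_{\{u>0\}}$, the first identity is $(d)$. For $v=h(u)$, by \eqref{pair} and \eqref{full}, it reads
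\[
|Dh(u)|-\Div\big(h(u)\z\big)=\frac f{u^\gamma}\,h(u)\qquad\hbox{in }\dis(\Omega)\,,
\]
which is \eqref{var}. By \eqref{prod}, the second identity in \eqref{last} for $v=h(u)$ is \eqref{bc}. For $v=u$ it gives both $(e)$ and $[\z,\nu]\in\sg(-u)$.
\end{pf}

\begin{remark}\rm
Minimizing under the constraint $u\ge0$ might be expected to produce only a variational inequality, with a measure on $\{u=0\}$. No such measure appears because $f/u^\gamma$ has a sign and $|\nabla|\varphi||=|\nabla\varphi|$ a.e. Thus the one--sided estimate \eqref{up} already controls test functions of either sign.
\end{remark}

\section{The case of strictly positive $f$}

For positive data, our minimizer is the solution which is obtained in \cite{DGS} as $p\to1$. This is a consequence of uniqueness \cite[Theorem 5.3]{DGS}, whose proof by monotonicity we recall in the present notation.

\begin{Corollary}
Let $f\in L^N(\Omega)$ be positive a.e. Then the minimizer $u$ of $J$ constructed above is the only weak solution of \eqref{prob}.
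\end{Corollary}

\begin{pf}
Let $w$ be a weak solution, with field $\z_w$. By $(a)$ we have $w>0$ a.e., so $(c)$ reads $-\Div\z_w=f/w^\gamma$. Since $\partial\Omega$ is Lipschitz, there are nonnegative $\varphi_n\in C_0^\infty(\Omega)$ such that $\varphi_n\to1$ pointwise and $\int_\Omega|\nabla\varphi_n|\,dx$ is bounded. Testing with $\varphi_n$ and using Fatou's Lemma, we get $f/w^\gamma\in L^1(\Omega)$. Then \eqref{green}, \eqref{prod}, $(d)$ and $(e)$ give
\[
\int_\Omega\frac f{w^\gamma}(u-w)\,dx\le\nb u-\nb w\,.
\]
Adding the same inequality with $u$ and $w$ exchanged, we obtain
\[
\int_\Omega f\Big(\frac1{w^\gamma}-\frac1{u^\gamma}\Big)(u-w)\,dx\le0\,.
\]
The integrand is positive a.e. on $\{u\ne w\}$, so $u=w$.
\end{pf}

\section{Explicit $1$--dimensional solutions}

When $f$ vanishes on a set of positive measure there may be several weak solutions, and we do not claim that ours is the limit of the $p$--Laplacian approximations. The following example shows that the additional properties in Theorem \ref{main} are not shared by all weak solutions.

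\begin{Example}\rm
Let $\Omega=]-1,1[$ and $f\not\equiv0$. If $v\in BV(\Omega)$ is nonnegative and $c=\|v\|_\infty$, then $\nb v\ge2c=\nb c$. Since $F$ decreases, $J(v)\ge J(c)$. Minimizing over constants, we find the minimizer and the field
\[
u\equiv\Big(\frac12\int_{-1}^1f\,dy\Big)^{1/\gamma}\,,\qquad\z(x)=1-\frac1{u^\gamma}\int_{-1}^xf\,dy\,.
\]

For $\gamma=1$ and $f(x)=(|x|-\frac12)^+$ this gives $u\equiv\frac18$. It is shown in \cite[Example 6.3]{DGS} that both this constant and $w=\frac1{16}\chi_{\{f>0\}}$ are weak solutions. However, $\int_{-1}^1f/w\,dx=4$, while a function with values in $[-1,1]$ cannot decrease by more than $2$. Hence $w$ does not satisfy \eqref{full} for any $\z$ with $\|\z\|_\infty\le1$.
\end{Example}

\end{document}
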